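# Hölder continuity of the gradient of the fractional maximal operator on BV

Claude

*Autonomous unpublished manuscript*

**Abstract.** The map $f\mapsto\nabla M_\beta f$ is known to be continuous from $W^{1,1}(\mathbb R^d)$ to $L^{d/(d-\beta)}(\mathbb R^d)$. We prove Hölder estimates for this map, for both the centered and the uncentered operator. They hold on $BV$ and involve no derivative of the difference of the inputs. The map is continuous on $BV$ for every $0<\beta<d$, and is uniformly continuous on bounded sets exactly when $\beta\le d-1$. For the centered operator our exponent is optimal when $\beta<d/3$ or $\beta>2d/3$. For the uncentered operator on the line we obtain the optimal local exponent $1-\beta$ for every $\beta$.

## 1. Introduction

Let $d\ge1$, $0<\beta<d$ and $q=d/(d-\beta)$. Up to a constant factor, the fractional maximal function is
$$\mathcal Mf(x)=\sup\ r^{\beta-d}\int_{B(z,r)}|f|.$$
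The supremum is over the balls *admissible* for $x$: those with $z=x$ in the centered case, and those with $|z-x|\le r$ in the uncentered case. We write $V(f)=|Df|(\mathbb R^d)$, and give $BV=BV(\mathbb R^d)$ the norm $\|f\|_1+V(f)$.

### Known results

After work of Kinnunen–Saksman [KS], Carneiro–Madrid [CM] and others, Weigt [W, Theorem 1.1] proved that for $f\in BV$ and either operator, $\mathcal Mf$ is weakly differentiable and $\|\nabla\mathcal Mf\|_q\le CV(f)$. We use only the weak differentiability.

Madrid [M] proved that $f\mapsto(\mathcal Mf)'$ is continuous from $W^{1,1}(\mathbb R)$ to $L^q(\mathbb R)$ in the uncentered case. Beltran and Madrid [BM1, BM2] treated the centered operator on the line, the range $\beta\ge1$, and radial functions. The best result known to me is due to Beltran, González-Riquelme, Madrid and Weigt [BGMW]: continuity from $W^{1,1}(\mathbb R^d)$ to $L^q$ holds for all $d$ and $\beta$, and for both operators. Their theorem gives no modulus of continuity, and it requires the gradients of the inputs to converge in $L^1$.

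Continuity fails for functions of bounded variation on $\mathbb R$ with the norm $|f(-\infty)|+V(f)$ [CMP]. For $\beta=0$, which we do not treat, Long [L] recently proved boundedness and qualitative continuity for the centered operator in every dimension $d\geq 2$, extending a planar bound of OpenAI.

### New results

Put
$$Nf(x)=\sup_{r>0}\frac1r\int_{B(x,r)}|f|,\qquad \|f\|_*=\sup_xNf(x).$$
By the Hölder and Sobolev inequalities, $\|f\|_*\le C\|f\|_{d/(d-1)}\le CV(f)$. Fix $\theta>0$ such that
$$\begin{aligned}
&\theta\le\min\{\beta/d,\ 1-\beta/d\}\ \text{ and }\ \theta<1/3&&\text{(centered case)},\\
&\theta\le\min\{\beta/d,\ (d+4)^{-5}(1-\beta/d)\}&&\text{(uncentered case)}.
\end{aligned}$$

**Theorem 1.** Let $f,g\in BV$, $u=\mathcal Mf$, $v=\mathcal Mg$ and $V=V(f)+V(g)$. The following hold with $C=C(d,\beta,\theta)$.

(a) If $\beta\le d-1$, then
$$\|\nabla u-\nabla v\|_{L^q(\mathbb R^d)}\le C\,V^{1-\theta}\,\|f-g\|_*^{\theta}.$$

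(b) For every $0<\beta<d$, if $|u-v|\,N(|f|+|g|)\le\varepsilon(u+v)$ on a measurable set $E$, then
$$\|\nabla u-\nabla v\|_{L^q(E)}\le C\,V^{1-\theta}\varepsilon^\theta.$$

Since $|u-v|\le C\|f-g\|_{d/\beta}$, part (b) gives
$$\|\nabla u-\nabla v\|_{L^q(\{u\ge t\})}\le CV\big(\|f-g\|_{d/\beta}/t\big)^\theta .$$
If $f\neq0$, every bounded set lies in $\{u\ge t\}$ for some $t>0$. So a local Hölder estimate holds for $\beta>d-1$ as well.

**Corollary 2.**

(a) For every $0<\beta<d$, the map $f\mapsto\nabla\mathcal Mf$ is continuous from $BV$ to $L^q$. More generally, $\nabla\mathcal Mf_n\to\nabla\mathcal Mf$ in $L^q(\mathbb R^d)$ whenever $f_n,f\in BV$, $\sup_nV(f_n)<\infty$ and $\|f_n-f\|_1+\|f_n-f\|_*\to0$.

(b) The map is uniformly continuous on bounded subsets of $W^{1,1}$, or of $BV$, if and only if $\beta\le d-1$.

Part (a) contains the continuity theorems for $\mathcal M$ in [M] and [BGMW]. In the setting of [M] we can say more.

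**Theorem 3.** Let $d=1$, let $\mathcal M$ be uncentered, and let $K$ be a compact interval. Suppose $f,g\in L^1(\mathbb R)$, $|f|,|g|\le A$, and $\mathcal Mf,\mathcal Mg\ge t>0$ on $K$. Then, with $C=C(\beta,A,t,|K|)$,
$$\|(\mathcal Mf-\mathcal Mg)'\|_{L^1(K)}\le C\|f-g\|_1,\qquad \|(\mathcal Mf-\mathcal Mg)'\|_{L^q(K)}\le C\|f-g\|_1^{1-\beta}.$$
If $f$ and $g$ vanish outside $K$, the norms on the left may be taken over $\mathbb R$.

**Proposition 4.** For either operator, Theorem 1 fails for every exponent $\theta>\min\{\beta/d,1-\beta/d\}$. Moreover, no exponent larger than $1-\beta/d$ is possible in Theorem 1(a) or in the $L^q$ estimate of Theorem 3, whichever norm is used for $f-g$.

Thus the exponent in Theorem 3 is optimal. The exponent in Theorem 1 is optimal for the centered operator when $\beta\notin[d/3,2d/3]$, and for the uncentered operator when $\beta$ is small. I do not determine the optimal exponent in the remaining cases. The obstruction $\theta\le\beta/d$ concerns the estimates as stated, and not versions with a stronger norm of $f-g$.

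**Method.** At a single scale we show that $\mathcal Mf$ satisfies a weak form of semiconvexity, by deforming an optimal ball so that its boundary sweeps little of $|Df|$ (Section 2). Functions with this property that are uniformly close have close gradients. A weak-$\ell^1$ estimate over dyadic cubes (Section 3) then lets us sum over scales (Section 4).

**Conventions.** Implicit constants depend on $d,\beta,\theta$ and on auxiliary exponents $\gamma,s$. Taking absolute values increases neither $V(f)$ nor $|f-g|$, so all inputs are assumed nonnegative. For a coordinate vector $e$, suppressed from the notation, put
$$\mathcal E_hw(x)=\big(2w(x)-w(x+he)-w(x-he)\big)_+ .$$
We write $Q_0=[0,1)^d$, and $cQ$ for the concentric dilate of a cube $Q$.

## 2. One scale

Fix $\eta\in C_c^\infty((1/2,4))$ with $0\le\eta\le1$ and $\eta=1$ on $[1,2]$. Put $\psi(r)=\eta(r)r^{\beta-d}$ and, for $\phi\ge0$,
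$$T\phi(x)=\sup\ \psi(r)\int_{B(z,r)}\phi,$$
again over admissible balls. If $B(z,r)$ is admissible for $x$, then $B(z+x'-x,r+|x'-x|)$ contains it and is admissible for $x'$. This argument from [KS] gives
$$T\phi(x)-T\phi(x')\lesssim|x-x'|\int_{B(x,8)}\phi.\tag{1}$$

Fix an open ball $\Omega$ containing the $10$-neighbourhood of $5Q_0$, and set
$$\|\phi\|_\Omega=\int_\Omega\phi+|D\phi|(\Omega),\qquad b(\phi)^2=\iint_{\Omega\times\Omega}|y-y'|^2\,d|D\phi|(y)\,d|D\phi|(y').$$
Clearly
$$|T\phi-T\tilde\phi|\lesssim\|\phi-\tilde\phi\|_{L^1(\Omega)}\quad\text{on }5Q_0.\tag{2}$$

Every nonnegative $\phi\in BV(\Omega)$ is an $L^1$ limit of nonnegative smooth $\phi_n$ such that $|D\phi_n|\to|D\phi|$ against bounded continuous functions (strict approximation, [AFP, §3.1]). Then $\|\phi_n\|_\Omega\to\|\phi\|_\Omega$, $b(\phi_n)\to b(\phi)$, and $T\phi_n\to T\phi$ uniformly on $5Q_0$.

For $S(y)=|y-z|^2-r^2$ write $\Phi(S)=\psi(r)\int_{\{S<0\}}\phi$. For an affine function $\ell$ write $\|\ell\|=|\ell(0)|+|\nabla\ell|$.

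**Lemma 5.** Let $\phi\ge0$ be smooth. Let $B=\{S<0\}$ have radius in $[1/2,4]$ and be admissible for a point of $5Q_0$. There is a linear functional $\Lambda$ on affine functions, with $|\Lambda\ell|\lesssim\|\ell\|\|\phi\|_\Omega$, such that for $\|\ell\|\le c(d)$ the set $B_\ell=\{S<\ell\}$ is a ball and
$$|\Phi(S-\ell)-\Phi(S)-\Lambda\ell|\lesssim\int_{B\triangle B_\ell}|\ell||\nabla\phi|+\|\ell\|^2\|\phi\|_\Omega .$$

*Proof.* For $0\le t\le1$ we have $B_{t\ell}=B(z_t,r_t)$, where $z_t=z+t\nabla\ell/2$ and $\dot r_t=\ell(z_t)/(2r_t)$. The boundary moves with normal velocity $\ell(y)/(2r_t)$. By the divergence theorem,
$$\frac d{dt}\Phi(S-t\ell)=\psi'(r_t)\dot r_t\int_{B_{t\ell}}\phi+\frac{\psi(r_t)}{2r_t^2}\int_{B_{t\ell}}\operatorname{div}\big(\phi(y)\ell(y)(y-z_t)\big)\,dy .$$
At $t=0$ this is linear in $\ell$, and defines $\Lambda\ell$.

The right side has the form $\int_{B_{t\ell}}(\ell X_t\cdot\nabla\phi+Y_t\phi)$, where on $\Omega$
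$$|X_t|\lesssim1,\qquad|\dot X_t|+|Y_t|\lesssim\|\ell\|,\qquad|\dot Y_t|\lesssim\|\ell\|^2.$$
Since $B\triangle B_{t\ell}\subset B\triangle B_\ell$, it differs from $\Lambda\ell$ by at most a constant times
$$\|\ell\|^2\|\phi\|_\Omega+\int_{B\triangle B_\ell}\big(|\ell||\nabla\phi|+\|\ell\|\phi\big).$$
The set $B\triangle B_\ell\subset\{|S|\le|\ell|\}$ lies in an annulus of width $O(\|\ell\|)$. By the divergence theorem, the integral of $\phi$ over each sphere of that annulus is $O(\|\phi\|_\Omega)$. Integrating in $t$ finishes the proof. ∎

### The centered operator

The next proof counts pairs of points that are equidistant from the center. Related counts of pairs on thin shells appear in the concentration estimates of [L].

**Lemma 6.** Let $T$ be centered and $0\le\phi\in BV(\Omega)$. Let $J\subset5Q_0$ be a compact segment parallel to $e$. There is a measure $\pi$ on $J$, of mass at most $b(\phi)^2$, with the following property. For each $x\in J$ there is $\tau\in\mathbb R$ such that
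$$T\phi(x+he)\ge T\phi(x)+\tau h-C|h|\,\pi([x,x+he])^{1/2}-Ch^2\|\phi\|_\Omega\tag{3}$$
whenever $x+he\in J$. Consequently, if $Q'\subset3Q_0$ is an axis-parallel cube of side $\delta$ and $0<h\le\delta/3$, then
$$\int_{Q'}\mathcal E_hT\phi\lesssim\delta^d\,h\,(h/\delta)^{1/2}\|\phi\|_\Omega.\tag{4}$$

*Proof.* First let $\phi$ be smooth, and put $\mu=|\nabla\phi|\,dy$. Consider the pairs $(y,y')\in\Omega^2$ for which the affine function $\xi\mapsto|y-\xi|^2-|y'-\xi|^2$ has exactly one zero on $J$. Let $\pi$ be the image of $|y-y'|^2d\mu(y)d\mu(y')$ under the map sending such a pair to that zero.

If $T\phi(x)=0$, take $\tau=0$. Otherwise let $B=B(x,r)=\{S<0\}$ attain the supremum, and apply Lemma 5. Optimality of $r$ gives $\Lambda1=0$. Put $\tau=\Lambda\big(2e\cdot(y-x)\big)$, so that $|\tau|\lesssim\|\phi\|_\Omega$. Inequality (3) is then trivial unless $|h|$ is small.

For small $h\ne0$ and $|\alpha|\le r$ let
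$$\ell_\alpha(y)=2h\big(e\cdot(y-x)+\alpha\big).$$
Then $\Lambda\ell_\alpha=\tau h$, and $B_{\ell_\alpha}$ has center $x+he$ and squared radius $r^2+2h\alpha+h^2$. For one of the values $\alpha=\pm r$ this ball contains $B$, and for the other it is contained in $B$. By continuity we may choose $\alpha$ so that
$$I:=\int_{B_{\ell_\alpha}\setminus B}|\ell_\alpha|\,d\mu=\int_{B\setminus B_{\ell_\alpha}}|\ell_\alpha|\,d\mu .$$

Let $y\in B_{\ell_\alpha}\setminus B$ and $y'\in B\setminus B_{\ell_\alpha}$. Then $\ell_\alpha(y)>0>\ell_\alpha(y')$, so
$$|\ell_\alpha(y)\ell_\alpha(y')|\le\tfrac14|\ell_\alpha(y)-\ell_\alpha(y')|^2\le h^2|y-y'|^2.$$
Also, $|y-\xi|^2-|y'-\xi|^2$ is positive at $\xi=x$ and negative at $\xi=x+he$. Hence $I^2\le h^2\pi([x,x+he])$, and Lemma 5 gives (3).

For general $\phi$, use strict approximation. Pass to a subsequence along which $\pi_n\to\pi$ weakly, and for each $x$ to a further subsequence along which $\tau_n$ converges. Since $\limsup\pi_n(F)\le\pi(F)$ for closed sets $F$, inequality (3) passes to the limit.

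Finally, (3) gives
$$\mathcal E_hT\phi(x)\lesssim h\,\pi([x-he,x+he])^{1/2}+h^2\|\phi\|_\Omega.$$
The integral of $\pi([x-he,x+he])$ along a line is at most $2h\,b(\phi)^2\lesssim h\|\phi\|_\Omega^2$. Cauchy–Schwarz and Fubini give (4). ∎

### The uncentered operator

**Lemma 7.** Let $T$ be uncentered and $\sigma=(d+4)^{-4}$. For $0\le\phi\in BV(\Omega)$ and $0<h\le1$,
$$\int_{3Q_0}\mathcal E_hT\phi\lesssim h^{1+\sigma}\|\phi\|_\Omega.$$

*Proof.* We may assume that $\phi$ is smooth and $\|\phi\|_\Omega=1$. Put $\mu=|\nabla\phi|\,dy$ and $\hat y=(1,y,|y|^2)\in\mathbb R^{d+2}$.

Fix $x\in3Q_0$ with $\mathcal E_hT\phi(x)>0$, and let $B=B(z,r)=\{S<0\}$ attain $T\phi(x)$. Then $S(x)\le0$. At least one of $x\pm he$ lies outside $\overline B$, so $|S(x)|\lesssim h$. Let $Z=\{y\in\Omega:|S(y)|\le\sqrt h\}$.

*Step 1: deforming the ball.* We claim that every $w\in\mathbb R^{d+2}$ with $w\cdot\hat x=1$ satisfies
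$$\mathcal E_hT\phi(x)\le C_1h\Big(\int_Z|w\cdot\hat y|\,d\mu(y)+\sqrt h\,|w|\Big).\tag{5}$$
Note that $|w|\gtrsim1$. By (1), $\mathcal E_hT\phi\lesssim h$, so we may assume $\sqrt h|w|\le c$ for a small constant $c$.

Let $w_*$ be the last coordinate of $w$. The function
$$\ell(y)=\frac{w\cdot\hat y-w_*S(y)}{1-w_*S(x)}$$
is affine, with $\ell(x)=1$ and $\|\ell\|\lesssim|w|$. Put $t=2he\cdot(x-z)$ and $\ell_\pm=\pm t\ell+C_2h^2|w|$. If $C_2$ is large, then
$$S(x\pm he)=S(x)\pm t+h^2\le\ell_\pm(x\pm he).$$
So $B_{\ell_\pm}$ is admissible for $x\pm he$.

We have $\|\ell_\pm\|\lesssim h|w|\le c\sqrt h$. Thus $|S|\lesssim h|w|$ on $B\triangle B_{\ell_\pm}$. This set therefore lies in $Z$, and on it $|\ell_\pm(y)|\lesssim h|w\cdot\hat y|+h^2|w|^2$. Also $|\Lambda\ell_++\Lambda\ell_-|\lesssim h^2|w|$. Lemma 5 now yields
$$\mathcal E_hT\phi(x)\lesssim h\int_Z|w\cdot\hat y|\,d\mu+h^2|w|^2,$$
which implies (5).

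Enlarge $C_1$ so that $\omega:=\mathcal E_hT\phi(x)/(C_1h)\le1$.

*Step 2: a majorant independent of $B$.* For $Y=(y_1,\dots,y_k)\in\Omega^k$ let $\operatorname{vol}Y=|\hat y_1\wedge\dots\wedge\hat y_k|$, with $\operatorname{vol}\emptyset=1$. Let $\delta_Y(y)$ be the distance from $\hat y$ to the span of the $\hat y_i$. For $k\le d+1$ and $0<t\le1$,
$$|\{y\in3Q_0:\delta_Y(y)<t\}|\lesssim t^{\max\{1/2,\ d+1-k\}}.\tag{6}$$

To get the exponent $1/2$, take a unit vector $w$ orthogonal to the span. Then $\delta_Y(y)\ge|w\cdot\hat y|$, and the standard sublevel estimate for a quadratic polynomial with normalized coefficients applies. To get the exponent $d+1-k$, consider the points $\tau(1,y)$ with $1\le\tau\le2$ and $y$ in the set in (6). They lie in a fixed bounded region, within distance $2t$ of a subspace of $\mathbb R^{d+1}$ of dimension at most $k$. So they fill a volume $O(t^{d+1-k})$.

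Put $s_k=(d+2-k)/3$, which is smaller than the exponent in (6). Then
$$G(y)=1+\sum_{k=0}^{d+1}\int_{\Omega^k}\operatorname{vol}Y\ \delta_Y(y)^{-s_k}\,d\mu^k(Y)\qquad\text{satisfies}\qquad\int_{3Q_0}G\lesssim1.$$

*Step 3: induction on $k$.* Assume $G(x)<\infty$. In (5), take $w$ to be the appropriate multiple of the component of $\hat x$ orthogonal to the $\hat y_i$. This gives
$$\omega\,\delta_Y(x)\le\int_Z\delta_Y(y)\,d\mu(y)+\sqrt h,$$
which is also trivially true when $\delta_Y(x)=0$.

Let $I_k=\int_{Z^k}\operatorname{vol}Y\,d\mu^k$. We have $\operatorname{vol}(Y,y)=\delta_Y(y)\operatorname{vol}Y$ and $1/s_k\le3$. By Hölder's inequality,
$$\omega\,I_k^{1+1/s_k}\le G(x)^3\,\omega\int_{Z^k}\delta_Y(x)\operatorname{vol}Y\,d\mu^k\lesssim G(x)^3\big(I_{k+1}+\sqrt h\big).$$
With $\xi=\omega/G(x)^3\le1$, it follows that
$$I_{k+1}+\sqrt h\gtrsim\xi\,\big(I_k+\sqrt h\big)^{1+1/s_k}\qquad(0\le k\le d+1).$$
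Since $I_0=1$, we obtain $I_{d+2}+\sqrt h\gtrsim\xi^n$, where
$$n=\sum_{j=0}^{d+1}\prod_{i=1}^j\Big(1+\frac3i\Big)=\binom{d+5}4\le\frac{(d+4)^4}6 .$$

The vectors $\hat y$ with $y\in Z$ are bounded and lie within $\sqrt h$ of a hyperplane through the origin. Hence $I_{d+2}\lesssim\sqrt h$, and so $\xi\lesssim h^{1/(2n)}$. Therefore
$$\omega\le\omega^{1/3}=G(x)\,\xi^{1/3}\lesssim G(x)\,h^{\sigma}.$$
Integrate in $x$. ∎

## 3. Counting cubes

Let $0\le f\in BV$ be nonzero, and let $u=\mathcal Mf$. For $k\in\mathbb Z$ define
$$u_k(x)=\sup\ \eta(2^{-k}r)\,r^{\beta-d}\int_{B(z,r)}f,\qquad A_k(f)=\{x:u_k(x)\ge u_j(x)\text{ for all }j\ge k\}.$$
Then $u=\sup_ku_k>0$, and $u_k\to0$ uniformly as $k\to+\infty$.

For a dyadic cube $P=x_P+\rho_PQ_0$ with $\rho_P=2^k$, put $f_P(y)=\rho_P^{d-1}f(x_P+\rho_Py)$. This rescaling preserves $V(f)$ and $\|f\|_*$, so $\|f_P\|_\Omega\lesssim V(f)$. Moreover
$$u_k(x_P+\rho_Py)=\rho_P^{\beta+1-d}\,Tf_P(y).\tag{7}$$
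From (1), (7) and $\int_{B(x,r)}f\le r^{d-\beta}u(x)$ we get
$$\operatorname{Lip}(u_k;5P)\lesssim2^{-k}u(x)\qquad\text{for every }x\in P.\tag{8}$$

Let $\mathcal F(f)$ consist of the dyadic cubes $P$, of any side $2^k$, such that $3P$ meets $A_k(f)$. For $0<\gamma<1$ and a large constant $R=R(d,\beta)$ put
$$\kappa_P(f)=\inf_{p\in\mathbb R^d}\int_{RP}\Big(\frac{|y-p|}{\rho_P}\Big)^\gamma d|Df|(y).$$
The next lemma is in the spirit of the weak-$\ell^1$ estimates for $BV$ in [CDPX].

**Lemma 8.** With $P$ ranging over all dyadic cubes,
$$\#\{P:\kappa_P(f)>t\}\lesssim V(f)/t,\qquad\sum_Pb(f_P)^2\lesssim V(f)^2.$$

*Proof.* Let $\mu=|Df|$. In the sum, a pair $y\ne y'$ contributes $|y-y'|^2/\rho_P^2$ for boundedly many cubes of each side $\rho_P\gtrsim|y-y'|$, and for no other cubes. This proves the second bound.

For the first bound we use the one-third trick: each $RP$ lies in a cube of comparable side from one of $3^d$ shifted dyadic grids. Each such cube arises boundedly often. So it suffices to treat one grid, with $RP$ replaced by $P$.

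Let $P_0=P$, and let $P_{j+1}$ be a child of $P_j$ of largest $\mu$-measure. Write $m(P)=\mu(P\setminus P_1)$. Choosing $p\in\bigcap_j\overline{P_j}$ gives
$$\kappa_P\lesssim\sum_{j\ge0}2^{-j\gamma}m(P_j).$$
Thus $\kappa_P>t$ implies $m(P_j)>c2^{j\gamma/2}t$ for some $j$. For each $j$ the map $P\mapsto P_j$ is injective. It therefore suffices to show that $\#\{P:m(P)>t\}\le2^dV(f)/t$.

A cube with $m(P)>t$ has at least two children of measure greater than $2^{-d}t$. Take $n$ such cubes, together with two such children of each, and order them by inclusion. This finite forest has at least $n$ branching vertices, so it has at least $n$ leaves. The leaves are disjoint and have measure greater than $2^{-d}t$. Hence $n\le2^dV(f)/t$. ∎

Part (i) below is a weighted form of the Poincaré argument for optimal balls in [BGMW, §2]; see also [W].

**Lemma 9.** Let $P\in\mathcal F(f)$.

(i) We have $\int_\Omega f_P\lesssim\kappa_P(f)$.

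(ii) For $0<t\le1$ we can write $f_P=\phi_0+\phi_1$ with $\phi_0,\phi_1\ge0$ and
$$\|\phi_0\|_\Omega\lesssim t^{-\gamma}\kappa_P(f),\qquad\int_\Omega\phi_1\lesssim t^{1-\gamma}\kappa_P(f).$$

(iii) For $m\ge0$, every dyadic cube of side $2^{k+m}$ contains $O(2^{m(d-\beta)})$ cubes of $\mathcal F(f)$ of side $2^k$.

*Proof.* Rescale so that $P=Q_0$, and write $\kappa=\kappa_P(f)$. Choose $x\in3Q_0\cap A_0(f)$ and put $a=u_0(x)>0$. Then
$$a\lesssim\int_{B(x,8)}f,\qquad\int_{B(x,r)}f\le a\,r^{d-\beta}\quad(r\ge1).\tag{9}$$
Let $\langle f\rangle_{z,r}$ be the average of $f$ over $B(z,r)$. Differentiating in the radius, after mollification, gives
$$|\langle f\rangle_{z,r_1}-\langle f\rangle_{z,r_2}|\lesssim\int_{r_1}^{r_2}r^{-d-1}\int_{B(z,r)}|y-z|\,d|Df|(y)\,dr.\tag{10}$$

(i) Suppose $|z-x|\le K$. By (9), $\langle f\rangle_{z,K+8}\ge c_Ka$, while $\langle f\rangle_{z,r}\lesssim ar^{-\beta}$ for $r\ge K+8$. Since $\beta>0$, (10) provides a radius $R_K$ such that
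$$a\le C_K\int_{B(z,R_K)}|y-z|\,d|Df|(y).$$
If $|p-x|\ge R_0+1$, apply this with $z=x$ and $K=0$. Otherwise apply it with $z=p$ and $K=R_0+1$. In both cases $a\lesssim\int_{RQ_0}|y-p|^\gamma d|Df|$, provided $R$ is large. So $a\lesssim\kappa$, and (9) gives (i).

(ii) Choose $p$ with $\int_{RQ_0}|y-p|^\gamma d|Df|\le2\kappa$. If $B(p,1)$ misses $\Omega$, take $\phi_1=0$. Otherwise $B(p,1)\subset RQ_0$, and (9) and (10) give
$$\int_{B(p,t)}f\lesssim t^d\Big(\kappa+\kappa\int_t^1r^{-d-\gamma}dr\Big)\lesssim t^{1-\gamma}\kappa.$$
Let $\phi_1=\zeta f$, where $0\le\zeta\le1$ is supported in $B(p,t)$, equals $1$ on $B(p,t/2)$, and satisfies $|\nabla\zeta|\lesssim1/t$. Then
$$|D\phi_0|(\Omega)\lesssim|Df|\big(\Omega\setminus B(p,t/2)\big)+t^{-1}\int_{B(p,t)}f\lesssim t^{-\gamma}\kappa.$$
Part (i) bounds $\int_\Omega\phi_0$.

(iii) Take $k=0$, and let $P^*$ be the $(8+\sqrt d)$-neighbourhood of the large cube. By (9), each unit cube being counted has a point $x$ in its triple with
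$$\int_{B(x,8)}f\gtrsim2^{-m(d-\beta)}\int_{P^*}f>0.$$
The balls $B(x,8)$ lie in $P^*$ and have bounded overlap. Summing gives the claim. ∎

## 4. Proof of Theorem 1

If exactly one of $f,g$ is zero, replace it by half of the other. This preserves the hypothesis of (b) and changes both sides of the estimates by constant factors. So assume that both are nonzero, and by homogeneity that $V=1$. Define $v_k$ from $g$ as $u_k$ was defined from $f$, and put
$$\kappa_P=\kappa_P(f)+\kappa_P(g),\qquad b_P^2=b(f_P)^2+b(g_P)^2.$$

### Step 1: reduction to a distribution function

At each Lebesgue point of $f$ we have $u_k(x)\to0$ as $k\to-\infty$. So for almost every $x$ there is a largest integer $i=i(x)$ with $u(x)=u_i(x)$, and likewise a largest $j=j(x)$ with $v(x)=v_j(x)$. Weak gradients of two functions agree almost everywhere on the set where the functions agree. Hence (8) gives, almost everywhere,
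$$|\nabla u|\lesssim2^{-i}u,\qquad|\nabla v|\lesssim2^{-j}v.$$
We discard the exceptional null sets.

By symmetry it suffices to work on $X=\{2^{-i}u\ge2^{-j}v\}$. There define
$$a=2^{i(d-1-\beta)}u,\qquad\Delta=2^{i(d-1-\beta)}|u-v|,\qquad H=2^{i(d-\beta)}|\nabla u-\nabla v|.$$
The dyadic cube $Q\ni x$ of side $2^{i(x)}$ belongs to $\mathcal F(f)$. By (7) and Lemma 9(i),
$$H(x)\lesssim a(x)\lesssim\kappa_Q\lesssim1.\tag{11}$$
We shall prove, for every $\varepsilon>0$, that
$$\int_{X_\varepsilon}|\nabla u-\nabla v|^q\lesssim\varepsilon^{q\theta},\qquad\text{where }X_\varepsilon=\{x\in X:\min(a,\Delta)\le\varepsilon\}.\tag{12}$$

This implies (a). Indeed, $|u_k-v_k|\lesssim2^{k(\beta+1-d)}\|f-g\|_*$ for all $k$. If $u(x)\ge v(x)$, then $|u-v|\le u_i-v_i$ at $x$. If $x\in X$ and $v(x)>u(x)$, then $j>i$ and $|u-v|\le v_j-u_j$ at $x$. When $\beta\le d-1$, both cases give $\Delta\lesssim\|f-g\|_*$ on $X$.

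It also implies (b), because $a\lesssim Nf$. On $E\cap X$, if $v\le2u$ then $\Delta\le3a|u-v|/(u+v)\lesssim\varepsilon$. If $v>2u$, then $|u-v|/(u+v)\ge1/3$, so $a\lesssim\varepsilon$.

To prove (12), define for $\lambda>0$ and each dyadic cube $Q$
$$E_Q=\{x\in X_\varepsilon\cap Q:\ 2^{i(x)}=\rho_Q,\ H(x)>\lambda\},\qquad D(\lambda)=\sum_Q\frac{|E_Q|}{|Q|}.$$
Since $q(d-\beta)=d$, the integral in (12) equals $q\int_0^\infty\lambda^{q-1}D(\lambda)\,d\lambda$.

Let $\mathcal G\subset\mathcal F(f)$ be the family of cubes with $E_Q\ne\emptyset$. By (11) and Lemma 8,
$$D(\lambda)\le\#\mathcal G\lesssim\lambda^{-1},\qquad D(\lambda)=0\ \text{ for }\lambda>C.\tag{13}$$

### Step 2: localization

In Steps 2–4 assume $\lambda\ge C_0\varepsilon$, with $C_0$ large. Let $h_0\le1$ be the power of two with $4d\varepsilon/\lambda\le h_0<8d\varepsilon/\lambda$. Write $Q^m$ for the $m$-th dyadic ancestor of $Q$.

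On $E_Q$, (11) gives $a\ge3\varepsilon$. Therefore $\Delta\le\varepsilon$ and $\frac23u\le v\le\frac43u$. By the definition of $X$ we get $2^j\ge\frac23\,2^i$, and hence $j\ge i$.

Fix $Q\in\mathcal G$ and rescale as in (7) so that $Q=Q_0$. Define
$$\bar u=\sup_{m\ge0}u_m,\quad\bar v=\sup_{m\ge0}v_m,\quad U=\max(\bar u,\bar v-\varepsilon),\quad W=\max(\bar v,\bar u-\varepsilon).$$
These suprema are attained at every point. We have $|U-W|\le\varepsilon$ everywhere, while $U=u$ and $W=v$ on $E_Q$. Thus
$$\frac{|E_Q|}{|Q|}\le\sum_e\big|\{x\in Q_0:|\partial_e(U-W)|>\lambda/d\}\big|.\tag{14}$$
On the other hand, every difference quotient of $U-W$ with step $h_0$ is at most $\lambda/(2d)$ in absolute value.

Applying (8) and (11) at a point of $E_Q$ gives
$$\operatorname{Lip}(u_m;5Q_0)+\operatorname{Lip}(v_m;5Q_0)\lesssim2^{-m}\kappa_Q\qquad(m\geq0).\tag{15}$$

### Step 3: an estimate for both operators

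Let $(\sigma,\beta')=(1/2,0)$ in the centered case and $(\sigma,\beta')=((d+4)^{-4},\beta)$ in the uncentered case. We claim that
$$D(\lambda)\lesssim\lambda^{-1}(\varepsilon/\lambda)^s\qquad\text{for every }0<s<\sigma/(1+\beta').\tag{16}$$
Choose $\gamma$ so small that $s':=(\sigma-2\gamma)/(1+\beta'+\gamma)>s$.

In the coordinates of Step 2, for $0<h\le1$, put
$$\Gamma_{Q,m}(h)=\sum_e\Big(\int_{3Q_0\cap A_m(f)}\mathcal E_hu_m+\int_{3Q_0\cap A_m(g)}\mathcal E_hv_m\Big).$$
At each point $x$, the function $U$ is touched from below either by some $u_m$ with $x\in A_m(f)$, or by some $v_m-\varepsilon$ with $x\in A_m(g)$. Hence $\int_{3Q_0}\mathcal E_hU\le\sum_m\Gamma_{Q,m}(h)$. The same bound holds for $W$.

Let $w$ be a Lipschitz function on $[-1,3]$, and write $\delta_h^2w(t)=w(t+h)-2w(t)+w(t-h)$. Cancellation gives $|\int_0^2\delta_h^2w|\le2h^2\operatorname{Lip}w$, and so
$$\int_0^2|\delta_h^2w|\le2h^2\operatorname{Lip}w+2\int_0^2\mathcal E_hw.$$
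The forward difference quotients of $w$ at $t$ with steps $2h$ and $h$ differ by $\delta_h^2w(t+h)/(2h)$. Telescoping over the powers of two $h<h_0$ gives
$$\int_0^1\Big|w'(t)-\frac{w(t+h_0)-w(t)}{h_0}\Big|\,dt\le\sum_{h<h_0}\Big(h\operatorname{Lip}w+\frac1h\int_0^2\mathcal E_hw\Big).$$
Apply this to $U$ and $W$ on lines. By (14), (15) and Chebyshev's inequality,
$$\frac{|E_Q|}{|Q|}\lesssim\sum_{h<h_0}\Big[\min\Big(1,\frac{h\kappa_Q}\lambda\Big)+\sum_{m\ge0}\min\Big(1,\frac{\Gamma_{Q,m}(h)}{\lambda h}\Big)\Big].\tag{17}$$

We have two bounds for $\Gamma$:
$$\Gamma_{Q,m}(h)\lesssim h2^{-m}\kappa_Q,\qquad\sum_{Q\in\mathcal G,\ Q^m=P}\Gamma_{Q,m}(h)\lesssim2^{m(\beta'+\gamma)}h^{1+\sigma-2\gamma}\kappa_P.\tag{18}$$
The first follows from (15).

For the second, consider the terms involving $f$; those involving $g$ are treated in the same way. They vanish unless $P\in\mathcal F(f)$. Rescale so that $P=Q_0$, and put $\delta=2^{-m}$. For each $e$, their sum is at most
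$$\delta^{-1-\beta}\sum_Q\int_{3Q}\mathcal E_{h\delta}Tf_P.$$
Since $\mathcal G\subset\mathcal F(f)$, Lemma 9(iii) shows that there are $O(\delta^{\beta-d})$ cubes $Q$ in this sum. Split $f_P=\phi_0+\phi_1$ by Lemma 9(ii), with $t=\delta h^{1+\sigma}$.

By (2), replacing $f_P$ by $\phi_0$ changes the expression by $O(\delta^{-1}t^{1-\gamma}\kappa_P)$. In the centered case, (4) bounds the expression for $\phi_0$ by $Ch^{3/2}\|\phi_0\|_\Omega$. In the uncentered case, Lemma 7 and the bounded overlap of the cubes $3Q$ bound it by $C\delta^{-\beta}h^{1+\sigma}\|\phi_0\|_\Omega$. The total is therefore at most a constant times
$$\big(\delta^{-1}t^{1-\gamma}+\delta^{-\beta'}h^{1+\sigma}t^{-\gamma}\big)\kappa_P\lesssim\delta^{-\beta'-\gamma}h^{(1+\sigma)(1-\gamma)}\kappa_P.$$
This proves (18).

If $\mathcal H$ is any family of $O(1/\lambda)$ dyadic cubes, then Lemma 8 and the layer cake formula give
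$$\sum_{P\in\mathcal H}\min\Big(L,\frac{\alpha\kappa_P}\lambda\Big)\lesssim\frac\alpha\lambda\log\Big(2+\frac L\alpha\Big)\qquad(L,\alpha>0).\tag{19}$$
Combine the first bound of (18) with (19) for $\mathcal H=\mathcal G$ and $L=1$. Combine the second with (19) for $\mathcal H=\{Q^m:Q\in\mathcal G\}$ and $L=2^{md}$. We obtain
$$\sum_{Q\in\mathcal G}\min\Big(1,\frac{\Gamma_{Q,m}(h)}{\lambda h}\Big)\lesssim\frac{m+\log(2/h)}\lambda\,\min\big(2^{-m},\ 2^{m(\beta'+\gamma)}h^{\sigma-2\gamma}\big).$$
The sum over $m$ is $O(\lambda^{-1}h^{s'}\log(2/h))$. By (19), the first term in (17), summed over $Q$, is $O(\lambda^{-1}h\log(2/h))$. Summing over $h<h_0$ proves (16).

### Step 4: a second estimate for the centered operator

We claim that, in the centered case,
$$D(\lambda)\lesssim\lambda^{-2}(\varepsilon/\lambda).\tag{20}$$

Use the coordinates of Step 2 and put $\lambda'=\lambda/(100d)$. On a line through $Q_0$ parallel to $e$, let $J$ be the segment where the $e$-coordinate lies in $[0,2]$. We identify $J$ with $[0,2]$.

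Apply (3) to $f_{Q^m}$ and $g_{Q^m}$ for every $m\ge0$, and transfer the results to $u_m$ and $v_m$ by (7). For each of the resulting measures $\pi$ and each interval $I$, use
$$C2^{-m(d-\beta)}\pi(I)^{1/2}\le\lambda'+C^22^{-2m(d-\beta)}\pi(I)/\lambda'.$$
Let $\nu$ be the sum of all the measures on the right and a large constant multiple of Lebesgue measure on $J$. Then
$$\nu(J)\lesssim1+\lambda^{-1}\sum_{m\ge0}2^{-2m(d-\beta)}b_{Q^m}^2.\tag{21}$$
At each point, $U$ is touched from below by some $u_m$ or $v_m-\varepsilon$. So for each $x\in J$ there is $\tau_x$ with
$$U(y)\ge U(x)+\tau_x(y-x)-|y-x|\big(\lambda'+\nu([x,y])\big)\qquad(y\in J).$$

Call an interior point $x$ of $J$ *regular* if $U'(x)$ exists and $\nu(\{x\})=0$. At such a point $|\tau_x-U'(x)|\le\lambda'$. Adding the inequalities at two regular points $x<y$ gives
$$U'(y)-U'(x)\ge-4\lambda'-2\nu([x,y]).$$
Thus, on the regular points, $U'(x)+2\nu([0,x])$ is within $4\lambda'$ of its running supremum, which is monotone. The same argument applies to $W$, and $|U'|+|W'|\lesssim1$ by (15). Hence there is a function $\zeta$ with
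$$|(U-W)'-\zeta|\le8\lambda'\ \text{ a.e.},\qquad\operatorname{Var}\zeta\lesssim1+\nu(J).$$

For $x\in(0,1)$, the mean of $(U-W)'$ over $[x,x+h_0]$ is at most $50\lambda'$ in absolute value. So, for almost every such $x$ with $|(U-W)'(x)|>100\lambda'$, the variation of $\zeta$ on $[x,x+h_0]$ is at least $\lambda'$. These points form a set of measure at most $h_0\operatorname{Var}\zeta/\lambda'$.

Now integrate over the lines, use (14) and (21), and sum over $Q\in\mathcal G$. Lemma 9(iii) gives
$$D(\lambda)\lesssim\frac\varepsilon{\lambda^2}\Big(\#\mathcal G+\frac1\lambda\sum_{m\ge0}2^{-m(d-\beta)}\sum_Pb_P^2\Big).$$
By (13) and Lemma 8, this proves (20).

### Step 5: integration in $\lambda$

The condition $\theta\le\beta/d$ says that $q\theta\le q-1$. So (13) gives
$$\int_0^{C_0\varepsilon}\lambda^{q-1}D(\lambda)\,d\lambda\lesssim\min(\varepsilon,1)^{q-1}\le\varepsilon^{q\theta}.$$
It remains to integrate over $C_0\varepsilon\le\lambda\le C$.

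Suppose first that $q\theta<\sigma/(1+\beta')$. This always holds in the uncentered case, where $q\theta\le(d+4)^{-5}$. Choose $s>q\theta$ in (16). Since $\lambda^{q-1}\lesssim\lambda^{q\theta}$ for $\lambda\le C$, the remaining integral is at most a constant times
$$\int_{\varepsilon}^\infty\lambda^{q\theta}(\varepsilon/\lambda)^s\,\frac{d\lambda}\lambda\lesssim\varepsilon^{q\theta}.$$

Otherwise the operator is centered and $1/2\le q\theta\le1$. For $s<1/2$ put $t=(q\theta-s)/(1-s)\in(0,1]$. The geometric mean of (16) and (20), with weights $1-t$ and $t$, is
$$D(\lambda)\lesssim\lambda^{-1-t}(\varepsilon/\lambda)^{q\theta}.$$
As $s\uparrow1/2$, the number $q-1-t-q\theta$ tends to $q(1-3\theta)>0$. For $s$ close to $1/2$, the remaining integral is therefore at most a constant times
$$\varepsilon^{q\theta}\int_0^C\lambda^{q-2-t-q\theta}\,d\lambda\lesssim\varepsilon^{q\theta}.$$
This proves (12), and with it Theorem 1. ∎

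## 5. Proof of Theorem 3

After multiplying $\mathcal M$ by a constant, we may assume that it uses the weight $|I|^{\beta-1}$ for a compact interval $I$. For $0\le s\le1$ put
$$f_s=(1-s)f+sg,\qquad F_s(I)=|I|^{\beta-1}\int_If_s.$$
We have $F_s(I)\le\min(A|I|^\beta,|I|^{\beta-1}\|f_s\|_1)$, and $\mathcal Mf_s\ge t/2$ on $K$. So the optimal intervals for each point form a nonempty compact family. For points of $K$ they have length at least $\rho=(t/(2A))^{1/\beta}$.

*Optimal intervals are nested.* Fix $s$. Suppose $I$ is optimal for $x$, $J$ is optimal for $y$, and $x\in J$. Then $F_s(I)\ge F_s(J)>0$. Since $x\in I\cap J$ and $y\in I\cup J$, optimality gives
$$F_s(I)\big(|I|^{1-\beta}-|I\cap J|^{1-\beta}\big)\le\int_{I\setminus J}f_s\le F_s(J)\big(|I\cup J|^{1-\beta}-|J|^{1-\beta}\big).$$
By strict concavity of $r^{1-\beta}$, this forces $I\subset J$ or $J\subset I$.

In particular, each $x$ has a largest optimal interval $I_x=I_x^s$. Furthermore,
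$$x\in I_y\ \Longrightarrow\ I_x\subset I_y,\tag{22}$$
because otherwise $I_x$ would be a strictly larger optimal interval for $y$.

*The map $x\mapsto I_x$ is piecewise monotone.* Let $[\alpha,\alpha']\subset K$ have length at most $\rho$. For $x$ in this interval, $I_x$ contains $\alpha$ or $\alpha'$.

The points with $\alpha\in I_x$ form an initial segment. Indeed, let $x<y$ with $\alpha\in I_y$. If $\alpha'\in I_x$, then $y\in I_x$, so $\alpha\in I_y\subset I_x$ by (22). If $\alpha'\notin I_x$, then $\alpha\in I_x$ in any case.

By (22), $I_x$ increases with $x$ on this initial segment and decreases on the rest of $[\alpha,\alpha']$. So $K$ splits into $O(1+|K|/\rho)$ intervals on which $x\mapsto I_x$ is monotone under inclusion.

Suppose $f$ and $g$ vanish outside $K$. For $x\notin K$, the interval $I_x$ contains the nearest endpoint of $K$. By (22), $x\mapsto I_x$ is then monotone on each of the two complementary half-lines, and $|I_x|\ge\rho$ there too. In this case the rest of the proof applies on all of $\mathbb R$.

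*Differentiating in $s$.* Put
$$w_s(x)=|I_x^s|^{\beta-1}\int_{I_x^s}(g-f).$$
On an interval of monotonicity, the first factor has supremum and variation at most $\rho^{\beta-1}$. The second factor has absolute value and variation at most $\|f-g\|_1$. Hence $\operatorname{Var}_Kw_s\le C\|f-g\|_1$, uniformly in $s$.

For fixed $x$, the Lipschitz function $s\mapsto\mathcal Mf_s(x)$ is touched from below at $s$ by the affine function $s'\mapsto F_{s'}(I_x^s)$. Its derivative, where it exists, is therefore $w_s(x)$. Thus
$$\mathcal Mg(x)-\mathcal Mf(x)=\int_0^1w_s(x)\,ds.$$
Testing on finite partitions gives $\operatorname{Var}_K(\mathcal Mg-\mathcal Mf)\le C\|f-g\|_1$.

Finally, translating the intervals $I_x$ shows that $\mathcal Mf$ and $\mathcal Mg$ are Lipschitz on $K$ with constant $A\rho^{\beta-1}$. So the variation bound is the required $L^1$ estimate. The $L^q$ estimate follows from $\|w\|_q\le\|w\|_\infty^\beta\|w\|_1^{1-\beta}$. ∎

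## 6. Examples and the proof of Corollary 2

### Proof of Proposition 4

Let $B=B(0,1)$. Choose $0\le\phi\in C_c^\infty(B)$ such that $U=\mathcal M\phi$ is not constant on $B$; any sufficiently concentrated bump will do. Put $2c=\|\nabla U\|_{L^q(B)}>0$.

*The bound $\theta\le\beta/d$.* Let $f=n^{-1}\sum_{k=1}^n\phi(\cdot-x_k)$ and $g=0$. If the points $x_k$ are far enough apart, then $V(f)=V(\phi)$, $\|f\|_*\le C/n$, and $\mathcal Mf=n^{-1}U(\cdot-x_k)$ on $x_k+B$. Hence
$$\|\nabla\mathcal Mf\|_q\ge2c\,n^{1/q-1}=2c\,n^{-\beta/d}.$$
This rules out $\theta>\beta/d$ in Theorem 1(a), and also in Theorem 1(b) with $E=\mathbb R^d$.

*The bound $\theta\le1-\beta/d$.* We add a low, wide bump, as in the counterexamples of [CMP]. Fix a nonzero smooth $\chi_0\ge0$ supported in $\{1\le|y|\le2\}$. For large $K$ and $L$ put
$$\chi=KL^{-\beta}\chi_0(\cdot/L),\qquad U_t=\mathcal M(\phi+t\chi)\quad(0\le t\le1).$$
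Let $w_t$ be the supremum defining $U_t$, restricted to radii at least $L/4$. Smaller balls admissible for points of $B$ miss the support of $\chi$. So $U_t=\max(U,w_t)$ on $B$.

Testing the ball $B(x,3L)$, we can fix $K$, independently of $L$, so that $w_1>U$ on $B$. The functions $w_t$ are bounded uniformly in $L$ and $t$. Enlarging balls as in (1) then gives $|\nabla w_t|\le C/L$.

Given $n$, partition $B$ according to the least $k\in\{1,\dots,n\}$ with $w_{k/n}>U$. On the $k$-th piece, $U_{(k-1)/n}=U$ and $U_{k/n}=w_{k/n}$. Therefore, for all large $L$ and all $n$,
$$\sum_{k=1}^n\|\nabla U_{k/n}-\nabla U_{(k-1)/n}\|_{L^q(B)}^q\ge\int_B\big(|\nabla U|-C/L\big)_+^q\ge c^q.\tag{23}$$

Fix such an $L$. For some $k$, the norm in (23) is at least $cn^{-1/q}$, while the two inputs differ by $\chi/n$. All the inputs lie on one fixed segment in $C_c^\infty$, and their maximal functions are at least $U>0$. Since $1/q=1-\beta/d$, the remaining assertions follow. ∎

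### Proof of Corollary 2

For $\beta\le d-1$, both parts follow from Theorem 1(a). Let $\beta>d-1$.

(a) Fix $\varepsilon>0$. It suffices to show that, for large $n$, the pair $f,f_n$ satisfies the hypothesis of Theorem 1(b) with $E=\mathbb R^d$. This is clear if $f=0$, so let $f\ne0$.

For every $r>0$,
$$Nf(x)\le r^{-1}\|f\|_1+C\|f\|_{L^{d/(d-1)}(B(x,r))}.$$
Hence $Nf(x)\to0$ as $|x|\to\infty$. When $d=1$, this uses that an integrable function of bounded variation tends to zero at infinity. So, outside a fixed ball and for large $n$,
$$N(|f|+|f_n|)\le2Nf+\|f_n-f\|_*\le\varepsilon.$$
Inside that ball, $\mathcal Mf$ has a positive lower bound, $N(|f|+|f_n|)$ is uniformly bounded, and
$$\|\mathcal Mf_n-\mathcal Mf\|_\infty\le\|f_n-f\|_*^{d-\beta}\,\|f_n-f\|_1^{\beta+1-d}\to0.$$
The hypothesis therefore holds everywhere for large $n$.

(b) Take $n=1$ in (23). The gradients of $\mathcal M\phi$ and $\mathcal M(\phi+\chi)$ stay at distance at least $c$ in $L^q$, while $V(\chi)=CL^{d-1-\beta}\to0$ as $L\to\infty$. The dilation $f\mapsto\rho^{1-d}f(\cdot/\rho)$ preserves both quantities and multiplies $L^1$ norms by $\rho$. Taking $\rho=L^{-d}$, we obtain bounded pairs of smooth functions whose distance in $W^{1,1}$ tends to zero, but whose images remain at distance at least $c$. ∎
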